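\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm d}

\title{\textbf{A short proof of a Turing instability criterion\\
for periodic reaction--diffusion systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the criterion of Liang and Zhao for
Turing instability in time-periodic reaction--diffusion systems of
predator--prey type. We first pass from an unstable mode to nonlinear
instability by an induction on operator norms. We then obtain the critical
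parameter and the least positive periodic solution of the associated Riccati
equation by following its solution with initial value zero. These two steps
and one substitution prove the criterion. The classification of the Riccati
dynamics is read off from an explicit formula, and the strict concavity of the
dominant Floquet exponent follows by taking geometric means.
\end{abstract}

\section{Introduction}

Turing \cite{Turing} discovered that diffusion may destabilize a homogeneous
state which is stable under the reaction alone. For equilibria of autonomous
systems with Neumann boundary conditions, Casten and Holland \cite{CH} reduced
the question to one matrix eigenvalue problem for each spatial mode. Maginu
\cite{Maginu} and Yi \cite{Yi} gave instability conditions for homogeneous
periodic orbits of such systems.

When the coefficients are periodic in time, each mode obeys a linear periodic
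system whose Floquet multipliers are in general not explicit. Dancer
\cite{Dancer} produced an example of Turing instability in this setting,
Sherratt \cite{Sherratt} treated piecewise constant diffusivities, and Van
Gorder \cite{VG} found pointwise sufficient conditions. Recently, Liang and
Zhao \cite[Theorem~4.2]{LZ} established a criterion for two-species systems of
predator--prey type. It requires the positivity of one integral along the least
positive periodic solution of a Riccati equation. Their proof rests on a
classification of the Riccati dynamics, for which they determine the domain,
the endpoint limits and the strict convexity of the period map, study the
infimum of its displacement, and reach the critical parameter by a compactness
argument. To return to the nonlinear system, they identify the spectrum of the
compact monodromy operator and invoke a result on backward orbits.

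The aim of this paper is to prove the same criterion, with the same hypotheses
and conclusions, without these steps. The main observation is that a single
Riccati solution, the one starting from zero, carries all the information that
is needed. Either it blows up, or its translates increase to the least positive
periodic solution. Blow-up is an open condition on the parameter, so the
critical value requires no separate existence proof. The periodic solution
gives an exponentially growing mode, and an elementary induction turns this
growth into Lyapunov or orbital instability. Thus the criterion
(Theorem~\ref{thm:main}) does not depend on the classification at all.

We also recover, with little further work, the classification
\cite[Theorem~4.1]{LZ}, the formula for the dominant multiplier
\cite[Lemma~4.4]{LZ} and its strict log-concavity \cite[Lemma~4.5]{LZ}. No
result of \cite{LZ} is used. We take for granted only basic ODE theory and the
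local well-posedness of semilinear parabolic systems. The nonoccurrence results
and the examples of \cite{LZ} are not revisited.

The individual tools are classical. Monotone convergence to a periodic solution
is Massera's argument \cite{Massera}. Alternatives of the form ``zero, one or
two periodic solutions'' for scalar equations were obtained by Mawhin
\cite{Mawhin}. Gasull, Novaes and Torregrosa \cite{GNT} proved one for Riccati
equations, using supersolutions and the standard reduction by a particular
solution, which we use too. The Floquet multiplier attached to a periodic
Riccati solution appears in Proctor \cite{Proctor}; see
\cite[Proposition~1.1]{ALAP}. Geometric means are a familiar device in
convexity results for principal eigenvalues, such as Kingman's \cite{Kingman}.
Finally, Lemma~\ref{lem:nonlinear} is a form of the Rutman--Daleckii theorem
(\cite[Theorem~VII.2.3]{DK}, \cite[Theorem~5.1.5]{Henry}; see also \cite{GTZ}).
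Our proof keeps the usual induction, but replaces approximate eigenvectors by a
suitable choice of the final time.

Section~\ref{sec:prelim} fixes the setting and shows that one unstable mode
suffices. In Section~\ref{sec:criteria}, we analyze the Riccati equation and
then prove the criterion and its complements.

\section{Preliminaries}\label{sec:prelim}

In this section, we recall the framework of \cite{LZ} and reduce Turing
instability to the growth of a single mode. Fix $\omega>0$; throughout,
``periodic'' means $\omega$-periodic. On a smooth bounded connected domain
$\Omega\subset\mathbb R^N$, consider
\begin{equation}\label{eq:pde}
 \partial_tu=D(t)\Delta u+F(t,u)\quad\text{in }\Omega,
 \qquad \partial_\nu u=0\quad\text{on }\partial\Omega,
\end{equation}
where $D=\operatorname{diag}(d_1,\dots,d_m)$ has positive, periodic, H\"older
continuous entries. The phase space is
$\mathbb X=C(\overline\Omega;\mathbb R^m)$ with the supremum norm. Let $u^*$ be
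a periodic solution of the kinetic system
\begin{equation}\label{eq:ode}
 v'=F(t,v),
\end{equation}
and let $\check u^*$ be the same function viewed as a spatially constant
solution of \eqref{eq:pde}. Stability is understood in the sense of Lyapunov if
$F$ depends on $t$, and in the orbital sense if it does not. The standing
hypotheses are these.
\begin{itemize}
 \item[(A1)] $F:\mathbb R\times\mathbb R^m\to\mathbb R^m$ is $C^1$ and periodic
 in $t$, with $D_uF$ locally Lipschitz.
 \item[(A2)] $u^*$ is a stable solution of \eqref{eq:ode}.
\end{itemize}

\begin{definition}
A \emph{Turing instability} occurs on $\Omega$ if (A2) holds and $\check u^*$
is an unstable solution of \eqref{eq:pde} in $\mathbb X$.
\end{definition}

Under (A1), problem \eqref{eq:pde} has unique local solutions in $\mathbb X$,
which continue while they are bounded and depend continuously on their initial
values \cite[Chapters~6--7]{Lunardi}. Hence the period map
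$\mathcal P:u(0)\mapsto u(\omega)$ is continuous on an open subset of
$\mathbb X$. Put $A(t)=D_uF(t,u^*(t))$, and let $\mathcal T(t,s)$ be the
evolution operator of $\partial_tw=D(t)\Delta w+A(t)w$ with Neumann conditions.
We write $\mathcal T=\mathcal T(\omega,0)$, and
$\rho(L)=\lim_{n}\|L^n\|^{1/n}$ for the spectral radius of an operator $L$.

The difference $w=u-\check u^*$ satisfies
\[
 w(t)=\mathcal T(t,0)w(0)+\int_0^t\mathcal T(t,s)R(s,w(s))\dd s,
\]
where $R(t,w)=F(t,u^*+w)-F(t,u^*)-A(t)w=O(|w|^2)$ by (A1). For small $w(0)$,
Gronwall's inequality gives $\|w(t)\|=O(\|w(0)\|)$ on $[0,\omega]$. Inserting
this in the integral, we find $K,\delta_0>0$ such that the map
$Q(w):=\mathcal P(\check u^*(0)+w)-\check u^*(0)$ satisfies
\begin{equation}\label{eq:quad}
 \|Q(w)-\mathcal Tw\|\le K\|w\|^2\qquad\text{for }\|w\|\le\delta_0.
\end{equation}

\begin{lemma}\label{lem:nonlinear}
Let (A1) hold. If $\rho(\mathcal T)>1$, then $\check u^*$ is unstable.
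\end{lemma}

\begin{proof}
Choose $\mu$ with $1<\mu<\rho(\mathcal T)<\mu^2$. Then
$C:=\sum_{j\ge0}\mu^{-2j}\|\mathcal T^j\|$ is finite. Fix
$\varepsilon=(1-\mu^{-1})/4$ and $\delta>0$ with $2\delta\le\delta_0$ and
$4KC\delta\le\varepsilon$.

The sequence $\mu^{-n}\|\mathcal T^n\|$ tends to infinity, so there are
arbitrarily large $n$ at which it exceeds all its earlier terms. For such an
$n$, choose $w_0$ with $\|w_0\|=\delta/\|\mathcal T^n\|$ and
$\|\mathcal T^nw_0\|\ge(1-\varepsilon)\delta$. By the choice of $n$, we have
$\|\mathcal T^kw_0\|\le\delta\mu^{k-n}$ for $0\le k\le n$. We claim that the
iterates $w_k=Q^k(w_0)$ satisfy
\[
 \|w_k-\mathcal T^kw_0\|\le\varepsilon\delta\mu^{k-n},\qquad 0\le k\le n.
\]
Indeed, if this holds for all indices $j<k$, then
$\|w_j\|\le2\delta\mu^{j-n}\le\delta_0$ for these $j$. So $w_k$ is defined, and
\eqref{eq:quad} gives
\[
 \|w_k-\mathcal T^kw_0\|
 =\Bigl\|\sum_{j<k}\mathcal T^{k-1-j}\bigl(Q(w_j)-\mathcal Tw_j\bigr)\Bigr\|
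 \le4KC\delta^2\mu^{2(k-1-n)}\le\varepsilon\delta\mu^{k-n}.
\]
This proves the claim. In particular, $\|w_n\|\ge(1-2\varepsilon)\delta$ and
$\|w_{n-1}\|\le(1+\varepsilon)\delta/\mu\le(1-3\varepsilon)\delta$, so
$\|w_n-w_{n-1}\|\ge\varepsilon\delta$.

Let $\Sigma=\{\check u^*(0)\}$ if $F$ depends on $t$, and
$\Sigma=\{\check u^*(t):t\in\mathbb R\}$ otherwise. In both cases $\Sigma$ is a
compact set of fixed points of $\mathcal P$. Hence there is $\eta>0$,
independent of $n$, such that $\|\mathcal P(\phi)-\phi\|<\varepsilon\delta$
whenever $\operatorname{dist}(\phi,\Sigma)<\eta$. The solution starting from
$\check u^*(0)+w_0$ is therefore at distance at least $\eta$ from $\Sigma$ at
time $(n-1)\omega$. Since $\|w_0\|\le\delta\mu^{-n}$ is arbitrarily small,
$\check u^*$ is unstable.
\end{proof}

Let $0=\lambda_0<\lambda_1\le\cdots$ be the Neumann eigenvalues of $-\Delta$ on
$\Omega$. For $\alpha\in\mathbb R$, let $T_\alpha$ be the monodromy matrix of
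the modal system
\begin{equation}\label{eq:mode}
 y'=\bigl(A(t)-\alpha D(t)\bigr)y.
\end{equation}
The rescaling in the next lemma is the one used in \cite{Dancer,LZ}.

\begin{lemma}\label{lem:mode}
Let (A1) and (A2) hold, and let $\alpha>0$ satisfy $\rho(T_\alpha)>1$. Then a
Turing instability occurs on $\sqrt{\lambda_j/\alpha}\,\Omega$ for every
$j\ge1$. In particular, it occurs on $\Omega$ if $\alpha=\lambda_j$ for some
$j\ge1$.
\end{lemma}

\begin{proof}
On the rescaled domain, $\alpha$ is a Neumann eigenvalue. If $\phi$ is a
corresponding eigenfunction, separation of variables gives
$\mathcal T^n(\phi y)=\phi\,T_\alpha^ny$ for $y\in\mathbb R^m$. Thus
$\|\mathcal T^n\|\ge\|T_\alpha^n\|$, so $\rho(\mathcal T)\ge\rho(T_\alpha)>1$
and Lemma~\ref{lem:nonlinear} applies.
\end{proof}

\section{Criteria for Turing instability}\label{sec:criteria}

It remains to find $\alpha>0$ with $\rho(T_\alpha)>1$. For two species this is
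a question about a scalar equation, which we study first.

\subsection{The periodic Riccati equation}\label{sec:riccati}

Let $g,h,\kappa$ be continuous periodic functions with $g>0$ and $\kappa>0$,
and consider
\begin{equation}\label{eq:ric}
 W'=f_\alpha(t,W):=g(t)(1+W^2)-\bigl[h(t)+\alpha\kappa(t)\bigr]W,
 \qquad\alpha\in\mathbb R.
\end{equation}
Let $W(t;\zeta)$ be the solution with initial value $\zeta\ge0$ at $t=0$. Since
$f_\alpha(t,0)>0$, it is positive for $t>0$. Hence it is either \emph{global},
that is, defined on $[0,\infty)$, or it blows up to $+\infty$ in finite time.
We write $V_\alpha(t)=W(t;0)$, and $P_\alpha(\zeta)=W(\omega;\zeta)$ whenever
this is defined.

A \emph{supersolution} will always mean a positive periodic $C^1$ function
$\overline Z$ with $\overline Z'\ge f_\alpha(t,\overline Z)$. As in \cite{LZ},
let $\mathcal A$ be the set of $\alpha$ for which \eqref{eq:ric} has a positive
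periodic solution, and let $\alpha_*=\inf\mathcal A$.

\begin{lemma}\label{lem:zero}
Equation \eqref{eq:ric} has the following properties.
\begin{enumerate}
 \item[(i)] $\alpha\in\mathcal A$ $\iff$ there is a supersolution $\iff$
 $V_\alpha$ is global.
 \item[(ii)] For $\alpha\in\mathcal A$, the translates $V_\alpha(t+n\omega)$
 increase to a positive periodic solution $Z_\alpha$, and
 $Z_\alpha\le\overline Z$ for every supersolution $\overline Z$. In particular,
 $Z_\alpha$ is the least positive periodic solution.
 \item[(iii)] $\mathcal A=[\alpha_*,\infty)$, and
 \[
  \frac{\int_0^\omega(2g-h)\dd t}{\int_0^\omega\kappa\dd t}
  \le\alpha_*\le\max_{[0,\omega]}\frac{2g-h}{\kappa}.
 \]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\alpha$ in any bounded interval, there is one $M>0$ such that
$f_\alpha(t,W)\ge\frac12(\min g)W^2$ for $W\ge M$. A solution that exceeds $M$
must then blow up. Hence
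\begin{equation}\label{eq:escape}
 V_\alpha\text{ is global}\iff V_\alpha\text{ never exceeds }M.
\end{equation}

A positive periodic solution is a supersolution. A supersolution $\overline Z$
gives $V_\alpha\le\overline Z$ by comparison, so that $V_\alpha$ is global.
Conversely, let $V_\alpha$ be global. Since $V_\alpha(\omega)>V_\alpha(0)$, the
solutions $V_\alpha(t+n\omega)$ increase with $n$, and they are bounded by $M$.
Their limit $Z_\alpha$ is positive and periodic, and it solves \eqref{eq:ric}
by dominated convergence in the integrated equation. The inequality
$V_\alpha\le\overline Z$ passes to the limit. This proves (i) and (ii).

By continuous dependence, exceeding $M$ at some time is an open condition on
$\alpha$. So $\mathcal A$ is closed, by (i) and \eqref{eq:escape}. As
$\kappa>0$, a supersolution remains one when $\alpha$ increases, and the
constant $1$ is a supersolution for $\alpha\ge\max(2g-h)/\kappa$. Finally, for
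$\alpha\in\mathcal A$, we divide \eqref{eq:ric} by $Z_\alpha$ and integrate:
\[
 \int_0^\omega(h+\alpha\kappa)\dd t
 =\int_0^\omega g\bigl(Z_\alpha+Z_\alpha^{-1}\bigr)\dd t
 \ge2\int_0^\omega g\dd t.
\]
These facts give (iii).
\end{proof}

The criterion needs nothing more about \eqref{eq:ric}, and a reader interested
only in it may pass to Subsection~\ref{sec:turing}. We now describe the full
dynamics. For $\alpha\ge\alpha_*$, set
\[
 E(t)=\exp\int_0^t(2gZ_\alpha-h-\alpha\kappa)\dd\tau,\qquad
 B(t)=\int_0^tgE\dd\tau,\qquad \Lambda_\alpha=E(\omega).
\]
The difference $U=W-Z_\alpha$ solves the Bernoulli equation $U'=(E'/E)U+gU^2$.
With $s=\zeta-Z_\alpha(0)$, we therefore have
\begin{equation}\label{eq:explicit}
 W(t;\zeta)=Z_\alpha(t)+\frac{sE(t)}{1-sB(t)},\qquad
 P_\alpha(\zeta)=Z_\alpha(0)+\frac{\Lambda_\alpha s}{1-sB(\omega)},
\end{equation}
as long as the denominators are positive. In particular,
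$P_\alpha'(Z_\alpha(0))=\Lambda_\alpha$.

\begin{lemma}\label{lem:Lambda}
We have $\Lambda_{\alpha_*}=1$, and $\Lambda_\alpha<1$ for $\alpha>\alpha_*$.
\end{lemma}

\begin{proof}
Let $\alpha\ge\alpha_*$. The negative numbers
$s_n=V_\alpha(n\omega)-Z_\alpha(0)$ increase to $0$, so \eqref{eq:explicit}
gives $\Lambda_\alpha=\lim s_{n+1}/s_n\le1$. If $\alpha>\alpha_*$, then
$Z_{\alpha_*}$ is a supersolution for $\alpha$. Hence
$Z_\alpha\le Z_{\alpha_*}$, and $\Lambda_\alpha<\Lambda_{\alpha_*}\le1$.

Suppose that $\Lambda_{\alpha_*}<1$. Then $P_{\alpha_*}(\zeta)<\zeta$ for some
$\zeta$ slightly above $Z_{\alpha_*}(0)$, and this inequality persists for some
$\alpha<\alpha_*$. For that $\alpha$, the map $P_\alpha$ sends $[0,\zeta]$ into
itself. So $V_\alpha$ is global, contrary to Lemma~\ref{lem:zero}(i).
\end{proof}

\begin{theorem}[{\cite[Theorem~4.1]{LZ}}]\label{thm:riccati}
The solutions of \eqref{eq:ric} with $\zeta\ge0$ behave as follows.
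\begin{enumerate}
 \item[(i)] If $\alpha<\alpha_*$, all of them blow up in finite time, and none
 is periodic.
 \item[(ii)] If $\alpha=\alpha_*$, then $Z_\alpha$ is the only positive
 periodic solution, and $P_\alpha'(Z_\alpha(0))=1$. For $\zeta<Z_\alpha(0)$,
 the solution is global and $W(t;\zeta)-Z_\alpha(t)\to0$ as $t\to\infty$. For
 $\zeta>Z_\alpha(0)$, it blows up in finite time.
 \item[(iii)] If $\alpha>\alpha_*$, there are exactly two positive periodic
 solutions $Z_\alpha<Z_\alpha^+$, and
 $0<P_\alpha'(Z_\alpha(0))<1<P_\alpha'(Z_\alpha^+(0))$. For
 $\zeta<Z_\alpha^+(0)$, the solution is global and
 $W(t;\zeta)-Z_\alpha(t)\to0$ as $t\to\infty$. For $\zeta>Z_\alpha^+(0)$, it
 blows up in finite time.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i), $V_\alpha$ blows up and the other solutions lie above it. In the
remaining cases we use \eqref{eq:explicit}, Lemma~\ref{lem:Lambda} and the
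identity $E(t+\omega)=\Lambda_\alpha E(t)$.

In case (ii), $E$ is periodic and $B(t)\to\infty$. So $W-Z_\alpha\to0$ if
$s<0$, while the denominator reaches zero if $s>0$.

In case (iii), $E(t)\to0$ and $B(t)$ increases to $1/s_+$, where
$s_+=(1-\Lambda_\alpha)/B(\omega)>0$. So $W-Z_\alpha\to0$ if $s<s_+$, while the
denominator reaches zero if $s>s_+$. The remaining initial value
$Z_\alpha(0)+s_+$ is a fixed point of $P_\alpha$ with derivative
$1/\Lambda_\alpha$, and it gives $Z_\alpha^+$.

There are no further periodic solutions, since a periodic function asymptotic
to $Z_\alpha$ equals $Z_\alpha$.
\end{proof}

\subsection{Conditions for Turing instability}\label{sec:turing}

From now on $m=2$, and
\[
 A(t)=\begin{pmatrix}a(t)&b(t)\\c(t)&e(t)\end{pmatrix},
 \qquad b,c\in C^1(\mathbb R),\qquad b(t)c(t)<0\ \text{ for all }t.
\]
Replacing $y_2$ by $-y_2$ in \eqref{eq:mode} if necessary, we assume $b>0>c$.
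Following \cite{LZ}, put $q=\sqrt{-bc}$, $r=\sqrt{-b/c}$ and $\gamma=r'/r$, so
that $b=qr$ and $c=-q/r$, and consider
\begin{align}
 Z'&=q(1+Z^2)-\bigl[a-e-\gamma+\alpha(d_2-d_1)\bigr]Z,\label{eq:Z}\\
 Z'&=q(1+Z^2)-\bigl[e-a+\gamma+\alpha(d_1-d_2)\bigr]Z,\label{eq:Zhat}
\end{align}
with the respective growth integrals
\[
 I_\alpha[Z]=\int_0^\omega(a-\alpha d_1-qZ)\dd t,\qquad
 \widehat I_\alpha[Z]=\int_0^\omega(e-\alpha d_2-qZ)\dd t.
\]
If $d_2>d_1$ everywhere, then \eqref{eq:Z} has the form \eqref{eq:ric}. In that
case $\alpha_*$ and $Z_\alpha$ are given by Lemma~\ref{lem:zero}, and we set
$I_-(\alpha)=I_\alpha[Z_\alpha]$ for $\alpha\ge\alpha_*$. If $d_1>d_2$
everywhere, we define $\widehat\alpha_*$, $\widehat Z_\alpha$ and
$\widehat I_-(\alpha)=\widehat I_\alpha[\widehat Z_\alpha]$ from
\eqref{eq:Zhat} in the same way.

The substitution $(y_1,y_2)\mapsto(y_2,-y_1)$ in \eqref{eq:mode} preserves the
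Floquet multipliers and replaces $(a,b,c,e,d_1,d_2)$ by $(e,-c,-b,a,d_2,d_1)$.
It turns \eqref{eq:Z} into \eqref{eq:Zhat} and $I_\alpha$ into
$\widehat I_\alpha$. It is thus enough to treat \eqref{eq:Z} in the proofs
below.

\begin{lemma}\label{lem:floquet}
If $Z$ is a periodic solution of \eqref{eq:Z}, then $\exp I_\alpha[Z]$ is an
eigenvalue of $T_\alpha$.
\end{lemma}

\begin{proof}
Let $y_1(t)=\exp\int_0^t(a-\alpha d_1-qZ)\dd\tau$ and $y_2=-Zy_1/r$. Then
$y_1'=(a-\alpha d_1)y_1+by_2$, and by \eqref{eq:Z},
\[
 y_2'=-\frac{y_1}{r}\bigl[Z'+(a-\alpha d_1-qZ-\gamma)Z\bigr]
 =-\frac{y_1}{r}\bigl[q+(e-\alpha d_2)Z\bigr]
 =cy_1+(e-\alpha d_2)y_2.
\]
So $y$ is a nonzero solution of \eqref{eq:mode}, and
$y(\omega)=\exp(I_\alpha[Z])\,y(0)$.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.2]{LZ}}]\label{thm:main}
Let (A1) and (A2) hold. Suppose that, for some $\alpha>0$, either
\begin{enumerate}
 \item[(i)] $d_2>d_1$ on $[0,\omega]$, $\alpha\ge\alpha_*$ and
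 $I_-(\alpha)>0$; or
 \item[(ii)] $d_1>d_2$ on $[0,\omega]$, $\alpha\ge\widehat\alpha_*$ and
 $\widehat I_-(\alpha)>0$.
\end{enumerate}
Then a Turing instability occurs on the rescaled domain
$\sqrt{\lambda_j/\alpha}\,\Omega$ for every $j\ge1$. If $\alpha$ is a Neumann
eigenvalue of $\Omega$, it occurs on $\Omega$ itself.
\end{theorem}

\begin{proof}
By the symmetry above, we may assume (i). Lemma~\ref{lem:zero} provides
$Z_\alpha$, and Lemma~\ref{lem:floquet} gives
$\rho(T_\alpha)\ge\exp I_-(\alpha)>1$. Now apply Lemma~\ref{lem:mode}.
\end{proof}

\begin{remark}
Suppose that, for some $\alpha>0$, equation \eqref{eq:Z} has a supersolution
with $I_\alpha[\overline Z]>0$. Then $Z_\alpha$ exists and
$I_\alpha[Z_\alpha]\ge I_\alpha[\overline Z]>0$ by
Lemma~\ref{lem:zero}(i)--(ii), so the conclusion of Theorem~\ref{thm:main}
holds. This is the test of \cite[Remark~4.1]{LZ}. Those two parts of
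Lemma~\ref{lem:zero} do not use the sign of $\kappa$, so the test remains valid
when $d_2-d_1$ vanishes or changes sign.
\end{remark}

We close by showing that the lower bound for $\rho(T_\alpha)$ is exact, and by
describing its dependence on $\alpha$.

\begin{proposition}[{cf.\ \cite[Lemmas~4.4 and~4.5]{LZ}}]\label{prop:exact}
Let $d_2>d_1$ on $[0,\omega]$.
\begin{enumerate}
 \item[(i)] $\rho(T_\alpha)=\exp I_-(\alpha)$ for every $\alpha\ge\alpha_*$.
 \item[(ii)] $I_-$ is continuous and strictly concave on $[\alpha_*,\infty)$,
 and $I_-(\alpha)\to-\infty$ as $\alpha\to\infty$.
\end{enumerate}
Consequently, $\{\alpha\ge\alpha_*:\rho(T_\alpha)>1\}$ is empty or a bounded
interval. If $d_1>d_2$ on $[0,\omega]$, the same holds with $\widehat\alpha_*$
and $\widehat I_-$.
\end{proposition}

\begin{proof}
One eigenvalue of $T_\alpha$ is $\exp I_-(\alpha)$. By Liouville's formula and
$\int_0^\omega\gamma\dd t=0$, the other is
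\[
 \exp\int_0^\omega(e-\alpha d_2+qZ_\alpha)\dd t=\Lambda_\alpha\exp I_-(\alpha).
\]
Since $0<\Lambda_\alpha\le1$, this proves (i). Continuity of $I_-$ follows from
that of $\rho(T_\alpha)$, and the limit follows from
$I_-(\alpha)\le\int_0^\omega(a-\alpha d_1)\dd t$.

For concavity, note that a positive periodic $C^1$ function
$\overline Z=\exp\theta$ is a supersolution of \eqref{eq:ric} exactly when
\[
 \theta'\ge2g\cosh\theta-h-\alpha\kappa,
\]
and the pairs $(\alpha,\theta)$ with this property form a convex set. Let
$\alpha_*\le\alpha_1<\alpha_2$, $0<\tau<1$ and
$\alpha=(1-\tau)\alpha_1+\tau\alpha_2$. Then
$Z_{\alpha_1}^{1-\tau}Z_{\alpha_2}^{\tau}$ is a supersolution for $\alpha$, so
\[
 Z_\alpha\le Z_{\alpha_1}^{1-\tau}Z_{\alpha_2}^{\tau}
 \le(1-\tau)Z_{\alpha_1}+\tau Z_{\alpha_2}.
\]
The last inequality is strict somewhere, because one positive function cannot
solve \eqref{eq:ric} for two values of the parameter. Multiplying by $q$ and
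integrating, we obtain
$I_-(\alpha)>(1-\tau)I_-(\alpha_1)+\tau I_-(\alpha_2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALAP} A.~L.~A. de Araujo, A. Lemos, A.~M. Alves, K.~M. Pedroso, Some
results on Ricatti equations, Floquet theory and applications,
arXiv:1705.02373 (2017).

\bibitem{CH} R.~G. Casten, C.~J. Holland, Stability properties of solutions to
systems of reaction-diffusion equations, SIAM J. Appl. Math. 33 (1977).

\bibitem{DK} Ju.~L. Daleckii, M.~G. Krein, Stability of Solutions of
Differential Equations in Banach Space, Amer. Math. Soc., 1974.

\bibitem{Dancer} E.~N. Dancer, Turing instabilities for systems of two
equations with periodic coefficients, Differential Integral Equations 7 (1994).

\bibitem{GTZ} T. Gallay, B. Texier, K. Zumbrun, On nonlinear stabilization of
linearly unstable maps, arXiv:1606.07573 (2016).

\bibitem{GNT} A. Gasull, D.~D. Novaes, J. Torregrosa, Weak-Coppel problem for a
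class of Riccati differential equations, arXiv:2509.04612 (2025).

\bibitem{Henry} D. Henry, Geometric Theory of Semilinear Parabolic Equations,
Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Kingman} J.~F.~C. Kingman, A convexity property of positive matrices,
Quart. J. Math. 12 (1961).

\bibitem{LZ} Y. Liang, X.-Q. Zhao, Turing instability for periodic
reaction-diffusion systems, arXiv:2611.33442 (2026).

\bibitem{Lunardi} A. Lunardi, Analytic Semigroups and Optimal Regularity in
Parabolic Problems, Birkh\"auser, 1995.

\bibitem{Maginu} K. Maginu, Stability of spatially homogeneous periodic
solutions of reaction-diffusion equations, J. Differential Equations 31 (1979).

\bibitem{Massera} J.~L. Massera, The existence of periodic solutions of systems
of differential equations, Duke Math. J. 17 (1950).

\bibitem{Mawhin} J. Mawhin, First order ordinary differential equations with
several periodic solutions, Z. Angew. Math. Phys. 38 (1987).

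\bibitem{Proctor} T.~G. Proctor, Characteristic multipliers for some periodic
differential equations, Proc. Amer. Math. Soc. 22 (1969).

\bibitem{Sherratt} J.~A. Sherratt, Turing bifurcations with a temporally
varying diffusion coefficient, J. Math. Biol. 33 (1995).

\bibitem{Turing} A.~M. Turing, The chemical basis of morphogenesis, Philos.
Trans. R. Soc. Lond. B 237 (1952).

\bibitem{VG} R.~A. Van Gorder, Turing and Benjamin--Feir instability mechanisms
in non-autonomous systems, Proc. R. Soc. A 476 (2020).

\bibitem{Yi} F. Yi, Turing instability of the periodic solutions for
reaction-diffusion systems with cross-diffusion and the patch model with
cross-diffusion-like coupling, J. Differential Equations 281 (2021).

\end{thebibliography}
\end{document}
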